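\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\renewcommand{\t}{^{\top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\Res}{\mathsf{Res}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Adaptive Inference for Common Subspaces\\ Down to the Estimation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

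\begin{abstract}
Several noisy symmetric matrices share one low-dimensional subspace, and we want a confidence interval for the $\sin\Theta$ error with which it has been estimated. \citet{A26} constructed such intervals at a signal-to-noise ratio (SNR) well above the one needed for estimation, and asserted that below this level no interval can adapt to the SNR. We show that under Gaussian noise there is no such gap. We give one interval for the loss of the least squares estimator that is honest in finite samples at every parameter, including zero signal. Its length is asymptotically minimax, with the exact constant, at every SNR at which the subspace can be estimated consistently. The number of matrices and the condition number are unrestricted, and the rank may be as large as half the dimension. The interval can be computed in polynomial time down to the conjectured computational threshold for estimation. Its center comes from a bootstrap with imaginary noise, which removes the bias to all orders.
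\end{abstract}

\tableofcontents

\section{Introduction}

Multilayer networks and other collections of matrices are often summarized by a single subspace. An estimate of that subspace is more useful when it comes with a statement of its error. We ask how much signal is needed to make such a statement with optimal precision when the signal strength is unknown.

We use the common subspace model of \citet{Arroyo}, in the Gaussian form studied by \citet{A26}. The data are
\[
A_l=S_l+N_l,\qquad S_l=UR_lU\t,\qquad l=1,\dots,L .
\]
Here $U\in\mathbb R^{n\times r}$ has orthonormal columns, the rank $r\le n/2$ is known, and the $R_l$ are arbitrary symmetric matrices. The $N_l$ are independent {\sf GOE} matrices, with variance $\sigma^2$ on the diagonal and $\sigma^2/2$ off it. As in that paper, the intervals may use $\sigma$, so we rescale to $\sigma=1$. The loss of an estimator $\hat U$ is $\|\sin\Theta(\hat U,U)\|_F^2\in[0,r]$. Put
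\[
\Lambda=\sum_lR_l^2,\qquad s^2=\lambda_{\min}(\Lambda),\qquad \kappa=\frac{\sqrt L}{s}\max_l\|R_l\| .
\]
Let $\cP(\lambda)$ be the set of parameters $(U,R_1,\dots,R_L)$ with $s^2\ge L\lambda^2$. Thus $\lambda$ is the SNR, and $\cP(0)$ is the whole model. An interval is \emph{honest} on a class if it contains the loss with probability at least $1-\alpha$ at each parameter of the class. An estimator is \emph{consistent} on a class if its loss divided by $r$ tends to zero in probability, uniformly on the class.

\subsection{Main Contributions}

Theorem 1 of \citet{A26} is a phase diagram for bounded $r,\kappa$ and $L\lesssim n$. It places the statistical threshold for estimation at $\lambda\asymp\sqrt{n/L}$ and the computational threshold at $\sqrt n/L^{1/4}$. It places a third threshold, for adaptive inference, at $n/\sqrt L$, and states that optimal adaptive inference is impossible between the first and the third.

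We prove that the third threshold coincides with the first, and we do so for all $r$, $L$ and $\kappa$. Let $m=L(r+1)/2$ and $d=r(n-r)$, and define
\begin{equation}\label{eq:rates}
\delta_\lambda^2=\frac{n}{L\lambda^2}+\frac{nm}{L^2\lambda^4},\qquad
\mu_\lambda=\frac{d}{2n}\,\delta_\lambda^2,\qquad
\nu_\lambda=\sqrt{2/d}\;\mu_\lambda .
\end{equation}

\begin{theorem}[Informal Summary]\label{thm:informal}
Let $r\le n/2$, $L$ and $\kappa$ be arbitrary. There is an interval $\hat\CI_\alpha$ for the loss of the least squares estimator, built without knowledge of $\lambda$, for which the following hold.
\begin{itemize}
\item (Every SNR) The interval is honest on $\cP(0)$, for all $n$, $L$ and $r$.
\item (Weak SNR) Unless $\delta_\lambda\to0$, no estimator is consistent on $\cP(\lambda)$.
\item (Moderate SNR) Suppose $\delta_\lambda\to0$, that is, $\lambda\gg\sqrt{n/L}+(nr/L)^{1/4}$. On $\cP(\lambda)$, with probability tending to one, the loss is at most $(1+o(1))\mu_\lambda$ and the interval has length at most $(2z_{\alpha/2}+o(1))\nu_\lambda$. No consistent estimator and honest interval can improve either constant, even if $\lambda$ is known.
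\item (Strong SNR) If also $\lambda\ge C\sqrt n/L^{1/4}$, the estimator and the interval can be computed in polynomial time.
\end{itemize}
\end{theorem}

The intervals of \citet{A26} require $\lambda\gg nr^2\kappa^4/\sqrt L$, $1\ll L\lesssim n$, $r^3\ll n$ and an incoherent $U$. They have asymptotic coverage and are shown to be optimal up to constants, although they allow subgaussian noise. For bounded $r,\kappa$ and $L\lesssim n$, our condition is $\lambda\gg\sqrt{n/L}$, which is weaker by a factor $\sqrt n$. It covers the entire ``weak inference'' regime, so the impossibility statement for that regime is false for the classes $\cP(\lambda)$. Remark~\ref{rem:gap} explains the discrepancy.

\subsection{Paper Organization}
Section~\ref{sec:method} describes the procedure. Section~\ref{sec:est} treats estimation and computation, and Section~\ref{sec:inf} treats inference and the lower bounds. Sections~\ref{sec:related} and~\ref{sec:disc} discuss earlier work and what remains open. The appendices contain the proofs.

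\subsection{Notation}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\langle M,M'\rangle=\tr(M\t M')$. The transpose never includes complex conjugation. A \emph{contraction} is a matrix of spectral norm at most one. We put $P=UU\t$. The constants $c,C$ and those in $\lesssim$ and $O(\cdot)$ are absolute unless stated otherwise. The standard normal distribution function is $\Phi$, and $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$. The length of an interval is $|\CI|$. In limits, $n\to\infty$, $\alpha\in(0,1)$ is fixed, and everything else may depend on $n$.

At a given parameter we use four functions of the eigenvalues of $\Lambda$:
\begin{equation}\label{eq:local}
\delta=\frac{\sqrt{n(s^2+m)}}{s^2},\quad \eps=\delta+\frac1{\sqrt n},\quad
\nu=\sqrt{\frac{n-r}{2}}\,\|\Lambda^{-1}+m\Lambda^{-2}\|_F,\quad
\bar\nu=\sqrt n\Big(1+\frac m{s^2}\Big)\|\Lambda^{-1}\|_F .
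\end{equation}
They are infinite if the smallest eigenvalue is not positive. Always $\nu\le\bar\nu$. On $\cP(\lambda)$ we have $\delta\le\delta_\lambda$, $\nu\le\nu_\lambda$ and $\bar\nu\le2\nu_\lambda$.

\section{Least Squares with an Imaginary-Noise Bootstrap}\label{sec:method}

The least squares estimator $\hat P=\hat U\hat U\t$ minimizes $\sum_l\|A_l-QA_lQ\|_F^2$ over orthogonal projections $Q$ of rank $r$. Its loss is $\ell=\frac12\tr[(\hat P-P)^2]$. It solves
\begin{equation}\label{eq:stat}
(I-Q)\sum_lA_lQA_lQ=0,\qquad Q=Q\t=Q^2,\quad\tr Q=r .
\end{equation}

The difficulty is to center the interval. In a well-conditioned model the loss fluctuates by a fraction $(nr)^{-1/2}$ of its mean. An expansion of the mean to any fixed order in $\delta$ is therefore too coarse when $\delta\to0$ slowly.

We use a device of \citet{Stefanski}. If $W$ is an independent copy of $N=(N_l)$, then the law of $N+iW$ is invariant under multiplication by $e^{i\theta}$. By the mean value property, a holomorphic function evaluated at $A+iW$ is unbiased for its value at $S$. A parametric bootstrap started from $A+iW$ should thus behave on average like one started from the true signal. Equation \eqref{eq:stat} is polynomial, so it makes sense for complex data, and a nondegenerate solution can be followed uniquely as the data move along a path.

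\begin{algo}[Confidence Interval for the Loss]\label{alg}
The input is $A=(A_l)$, the rank $r$ and the level $\alpha$.
\begin{enumerate}
\item Compute $\hat P$.
\item For $b=1,\dots,n$, draw independent copies $W_b,W_b'$ of $N$. Follow the solution $\hat P$ of \eqref{eq:stat} along the two segments $A\to A+iW_b\to A+iW_b+W_b'$. Call its values at the ends of the segments $\hat Q_b$ and $\hat Q_b'$. (If the continuation fails, set both to $\hat P$.) Put
\[
\hat\mu=\frac1{2n}\sum_{b=1}^n\operatorname{Re}\tr[(\hat Q_b'-\hat Q_b)^2].
\]
\item Draw another copy $W$ and put $A^\pm=A\pm W$. Let $\hat P^+$ be the least squares estimator computed from $A^+$. Obtain $\hat\delta,\hat\eps,\hat\nu,\hat{\bar\nu}$ from \eqref{eq:local} by using, in place of the eigenvalues of $\Lambda$, the $r$ largest eigenvalues of
\[
H^-=\sum_lA_l^-\hat P^+A_l^--L(\hat P^++rI).
\]
\item If $\hat\eps>c_\alpha$, return $\hat\CI_\alpha=[0,r]$. Otherwise return the intersection of $[0,r]$ with the interval
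\[
\hat\mu\pm\big(z_{\alpha/2}\hat\nu+\hat\eps^{1/2}\,\hat{\bar\nu}\big).
\]
\end{enumerate}
\end{algo}

Here $c_\alpha>0$ is a small constant depending only on $\alpha$. The estimator uses all the data and is not randomized. The splitting in step 3 affects only the width of the interval.

\section{Estimation and Computation}\label{sec:est}

For symmetric $Q$ put $H(Q)=\sum_lA_lQA_l-\frac L2(Q+\tr(Q)I)$, and let $\mathcal F=\{0\preceq Q\preceq I:\tr Q=r\}$. Let $Q_0$ project onto the $r$ leading eigenvectors of $\sum_lA_l^2$. Define iterates by the semidefinite programs
\begin{equation}\label{eq:sdp}
Q_{t+1}\in\arg\max\{\langle H(Q_t),Q\rangle:\ Q\in\mathcal F,\ \|Q-Q_0\|\le1/8\}.
\end{equation}

\begin{theorem}[The Least Squares Estimator]\label{thm:est}
Suppose $\eps\le c$. Each of the following holds with probability at least $1-e^{-n}$.
\begin{enumerate}
\item[(a)] The estimator $\hat P$ is unique, and $\|\sin\Theta(\hat U,U)\|\le C\delta$.
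\item[(b)] If $s^2\ge Cn\sqrt L$, then $\|Q_t-\hat P\|_F\le C\sqrt n\,2^{-t}$ for all $t$.
\item[(c)] For a given $b$, the continuation in Algorithm~\ref{alg} succeeds. Starting from $\hat P$, it can be computed to accuracy $2^{-t}$ with $O(n^2+t)$ eigendecompositions.
\item[(d)] Suppose $r,\kappa$ are bounded, $\delta\to0$ and $n$ is large. Run the projected gradient descent of \citet{A26}, with the step size prescribed there, from any point with $\|\sin\Theta\|_F=O(\delta)$. Then it converges linearly to $\hat P$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:est}.\end{proof}

The condition in (b) is $\lambda\gtrsim\sqrt n/L^{1/4}$, with no factor of $r$ or $\kappa$. This is the order of the rank-one low-degree lower bound in \citet[Theorem 4]{A26}. Parts (b) and (c) give the polynomial-time claim, with semidefinite programs and eigendecompositions as primitives. Theorem 2 of that paper supplies the starting point in (d), so for bounded $r,\kappa$ we are studying the limit of its algorithm.

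\section{Minimax-Optimal and Adaptive Inference}\label{sec:inf}

We first show that $\hat\mu$ centers the loss correctly.

\begin{theorem}[Normal Approximation]\label{thm:clt}
Suppose $\eps\le c$. With probability at least $1-ne^{-n}$,
\[
\ell-\hat\mu=\nu\,\mathsf Z+\Res,\qquad\text{where}\quad
\sup_x|\p(\mathsf Z\le x)-\Phi(x)|\le\frac C{\sqrt n},\quad \E\,\Res^2\le C\eps^2\bar\nu^2 .
\]
Consequently $(\ell-\hat\mu)/\hat\nu$ is asymptotically standard normal whenever $\delta\min\{r^{1/4},\kappa^2,1+m/s^2\}\to0$. If $\delta_\lambda\to0$, then $\ell\le(1+o_{\p}(1))\mu_\lambda$ uniformly on $\cP(\lambda)$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:clt}.\end{proof}

If $r$ or $\kappa$ is bounded, the condition for normality is just $\delta\to0$. It also holds whenever $r\delta^2\to0$, which is the condition for the unnormalized minimax loss to vanish. The term $m\Lambda^{-2}$ in $\nu$ is absent from \citet{A26}. It matters when the individual $R_l$ are too weak to be estimated.

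\begin{remark}[Outline of the Proof]
The main work is to show that the estimator extends holomorphically to all the complex data that enter the mean value argument. After rescaling by $\Lambda^{1/2}$, equation \eqref{eq:stat} becomes a fixed-point equation that contracts in Frobenius norm, provided the current subspace is not aligned with the noise. Bounds that are uniform over all nearby subspaces would lose powers of $r$. We instead rule out alignment along the solution itself, by a leave-one-direction-out argument and Gaussian isoperimetry. The loss is then an explicit polynomial plus a remainder with a small gradient. The Poincar\'e inequality controls the variance of the remainder, and the bootstrap reproduces its mean.
\end{remark}

\subsection{Honest Adaptive Confidence Intervals}

\begin{theorem}[Coverage and Length]\label{thm:ci}
For each $\alpha\in(0,1)$ there are $c_\alpha,C_\alpha>0$ such that for all $n$, $L$ and $r\le n/2$,
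\[
\inf_{\cP(0)}\p(\ell\in\hat\CI_\alpha)\ge1-\alpha .
\]
At every parameter with $\eps\le c_\alpha/2$, with probability at least $1-2e^{-n}$,
\[
|\hat\CI_\alpha|\le2z_{\alpha/2}\,\nu+C_\alpha\eps^{1/2}\bar\nu .
\]
If $\delta_\lambda\to0$, this bound is at most $(2z_{\alpha/2}+o(1))\nu_\lambda$ uniformly on $\cP(\lambda)$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:ci}.\end{proof}

\subsection{Lower Bounds and the Cost of Adaptation}

A lower bound on length must exclude useless estimators. For example, when $r=1$ a uniformly random guess has loss $1-O_{\p}(1/n)$, which can be predicted without data. Consistency is the only restriction we need.

\begin{theorem}[Lower Bounds with Exact Constants]\label{thm:lower}
Let $\tilde U$ be a possibly randomized estimator that is consistent on $\cP(\lambda)$, and let $\tilde\ell$ be its loss. Then $\delta_\lambda\to0$, and the following hold.
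\begin{enumerate}
\item[(a)] For each fixed $x<1$, $\ \sup_{\cP(\lambda)}\p(\tilde\ell\ge x\mu_\lambda)\to1$.
\item[(b)] If $\liminf_n\inf_{\cP(\lambda)}\p(\tilde\ell\in\CI)\ge1-\alpha$, then $\sup_{\cP(\lambda)}\E|\CI|\ge(2z_{\alpha/2}-o(1))\nu_\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

Following \citet{CaiGuo} and \citet{A26}, let $\mathcal L_\alpha^*(\cP_1,\cP_2)$ be the smallest worst-case expected length over $\cP_1$ among intervals for $\ell$ that are honest on $\cP_2$.

\begin{corollary}[Adaptation Is Free]\label{cor}
If $\delta_{\lambda_1}\to0$ and $\delta_{\lambda_1}\ge e^{-n/4}$, then uniformly over $0\le\lambda_2\le\lambda_1$,
\[
\mathcal L_\alpha^*\big(\cP(\lambda_1),\cP(\lambda_2)\big)=(2z_{\alpha/2}+o(1))\,\nu_{\lambda_1}.
\]
\end{corollary}
\begin{proof}
Theorems~\ref{thm:est}(a) and~\ref{thm:lower} give the lower bound. Theorem~\ref{thm:ci} gives the upper bound, since its exceptional event adds at most $2re^{-n}=o(\nu_{\lambda_1})$ to the expected length.
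\end{proof}

\begin{remark}[The Weak Inference Regime]\label{rem:gap}
\citet{A26} derives the impossibility statement from his Theorem 8. That theorem concerns larger classes $\tilde\cP(\lambda)$, which bound the average eigenvalue of $\Lambda$ instead of the smallest. The member of $\tilde\cP(\lambda_1)$ used in its proof has $s^2=L\lambda_2^2$. When $\lambda_2\ll\lambda_1$, it lies outside $\cP(\lambda_1)$ and has $\kappa\asymp\lambda_1/\lambda_2\to\infty$. Its SNR is $\lambda_2$, so a long interval at this parameter is not a failure to adapt to the SNR. Corollary~\ref{cor} does not contradict that theorem, but shows that it does not transfer to $\cP(\lambda)$.
\end{remark}

\section{Related Work}\label{sec:related}

The closest work is \citet{A26}, from which we take the problem, the spectral initialization and the leading term of the expansion. \citet{BAC} consider a related adaptation question for network data, in which the sparsity is unknown. For a single matrix, the law of the $\sin\Theta$ loss was studied by \citet{BDW} and \citet{Xia}. The latter reaches the consistency threshold for $r^3\ll n$ through explicit bias corrections of growing order. The strategy of separating a quadratic term and concentrating the remainder appears there and in \citet{KL}. \citet{XZZ} give data-driven confidence regions in Tucker tensor PCA when every unfolding has signal above $p^{3/4}$, where $p$ is the largest dimension. We assume nothing about the unfolding along $l$. For estimation, a two-term rate like $\delta_\lambda$ appears in \citet{CaiZhang}, and bounds for orthogonal iteration appear in \citet{ZX} and \citet{LRYZ}.

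Imaginary noise is a tool from measurement error models \citep{Stefanski}. In high-dimensional Gaussian models, \citet{KZ} reduce the bias of smooth functionals by an iterated bootstrap, and \citet{ZL} by inverting the heat flow. Our task is to establish holomorphy, with sharp dimension dependence, for the solution of a nonconvex problem. We also borrow splitting by added noise \citep{OLT}, leave-one-out analysis \citep{AFWZ}, and the curvature of linear functions on $\mathcal F$ \citep{VCLR}. Lemma~\ref{lem:oneD} reverses, in one dimension, the comparison of isoperimetric profiles in \citet{BL}.

\section{Discussion}\label{sec:disc}

In the Gaussian common subspace model, adaptive inference for the loss needs no more signal than estimation. Two questions remain.
\begin{itemize}
\item \textbf{Other noise.} The bootstrap uses Gaussian noise of known variance. Our results do not cover the subgaussian case treated at high SNR by \citet{A26}.
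\item \textbf{Normality at every parameter.} When $r$, $\kappa$ and $m/s^2$ all diverge, our limit theorem asks for more than $\delta\to0$. We do not know whether this is necessary. Coverage and minimax length are not affected.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:est}}\label{app:est}

\paragraph{Scaling.} By rotation invariance assume $U=\binom{I}{0}$. Put
\[
J=s\Lambda^{-1/2},\qquad D=\operatorname{diag}(J,I_{n-r}),\qquad G_l=DS_lD/s,\qquad\beta=\sqrt{n(n+m)} .
\]
Then $\|D\|\le1$, $\sum_lDS_l^2D=s^2P$ and $\sum_lG_l^2\preceq I$. By Cauchy--Schwarz, $M\mapsto\sum_lG_lMG_l$ increases neither $\|M\|$ nor $\|M\|_F$. Since $\delta\le1$, we have $n\le s^2$ and $s\sqrt n+\beta\le2\delta s^2$.

\paragraph{Complex data.} Let $\omega=(N^1,N^2,N^3)$ consist of three independent copies of $N$. It is a standard Gaussian vector for the Frobenius inner product. For $z$ in the closed unit polydisc $\mathbb D\subset\mathbb C^3$, put $Z_l=\sum_jz_jN^j_l$ and $A_l=S_l+Z_l$. The observed data correspond to $z=(1,0,0)$. Define
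\[
\Psi(M)=\sum_lZ_lMZ_l-\frac L2\Big(\sum_jz_j^2\Big)\big(M\t+\tr(M)I\big),\qquad \cG(M)=\sum_lZ_lMG_l .
\]
For fixed $M$, $\Psi(M)$ has mean zero. Define $H(M)$ like $\Psi(M)$, with $A_l$ in place of $Z_l$; this extends the definition in Section~\ref{sec:est}. For $u\in\mathbb C^n$ let $\cN_u$ be the $n\times3L$ matrix with columns $N_l^ju$. The alignment of a matrix $B$ with the noise is measured by
\[
g(B)=\sup_{\|\xi\|\le1}\|B\t\cN_{D\xi}\|_F .
\]
This is a seminorm, and $g(BB')\le g(B)\|B'\|$.

\paragraph{Coordinates.} For $Y\in\mathbb C^{(n-r)\times r}$ with $\|Y\|\le1/2$, put $X=YJ$ and
\[
V=\binom IX,\quad \bar V=\binom I{YJ^2},\quad F=[-Y,\ I],\quad V_\perp=DF\t,\quad Q=Q(Y)=V(V\t V)^{-1}V\t .
\]
Then $V_\perp\t V=0$ and $VJ=D\bar V$. With $M_Y=(I+XX\t)^{-1}$ we have $I-Q=V_\perp M_YV_\perp\t$, so
\begin{equation}\label{eq:Qt}
Q=P+D\tilde QD,\qquad
\tilde Q=\begin{pmatrix}-Y\t M_YY&Y\t M_Y\\ M_YY&M_YYJ^2Y\t\end{pmatrix}.
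\end{equation}
In particular $\|D^{-1}QD\|\lesssim1$. Define
\[
K(Y)=s^{-2}DH(Q)D-P,\qquad T(Y)=FK(Y)\bar V=Y+s^{-2}V_\perp\t\sum_lA_lQA_lVJ .
\]
Thus $Q(Y)$ solves \eqref{eq:stat} exactly when $T(Y)=Y$. Expanding $A_l=S_l+Z_l$ gives
\begin{align}
K(0)&=s^{-2}D\Big[\sum_l(Z_lS_l+S_lZ_l)+\Psi(P)\Big]D,\label{eq:K0}\\
K_1:=K(Y)-K(0)&=\sum_lG_l\tilde QG_l+s^{-1}\big[D\cG(D\tilde Q)+\cG(D\tilde Q)\t D\big]+s^{-2}D\Psi(Q-P)D .\label{eq:K1}
\end{align}
We also write $T_1=T(Y)-T(0)$ and
\[
\fa=\|Y\|+\|K(Y)\|+g\big(\tbinom0Y\big)/\sqrt{n+m}.
\]

\paragraph{The good event.} Call $\omega$ \emph{regular} if the following hold for all $z\in\mathbb D$ and $k,k'\le n$.
\begin{enumerate}
\item[(R1)] $\sum_{j,l}\|B\t N^j_lB'\|_F^2\le C_0(Lkk'+nk+nk')$ for all contractions $B\in\mathbb C^{n\times k}$, $B'\in\mathbb C^{n\times k'}$.
\item[(R2)] For any four complex $n\times k$ contractions with columns $a_i,b_i,a_i',b_i'$, and any $w\in\mathbb R^k$ with $\|w\|_2\le1$ and $\|w\|_\infty\le\sqrt{L/n}$,
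\[
\Big|\sum_{i\le j\le k}w_i\,(b_j')\t\Psi(a_ib_i\t)a_j'\Big|\le C_0k\sqrt{nL}.
\]
The same holds with $i<j$ in place of $i\le j$.
\item[(R3)] $\|\cG(M)\|_F\le C_0\sqrt n\|M\|_F$ for all $M$.
\item[(R4)] $\|\sum_lZ_lS_lD\|\le C_0s\sqrt n$, $\ \|\Psi(P)\|\le C_0\beta$ and $\|\Psi(I)\|\le C_0n\sqrt L$.
\end{enumerate}
For regular $\omega$ we have $\|K(0)\|\lesssim\delta$. For unit vectors $u,a,b$ we also have
\begin{equation}\label{eq:conseq}
\|\cN_u\|\lesssim\sqrt{n+L},\quad\|\cN_u\|_F\lesssim\sqrt{nL},\quad\|U\t\cN_u\|_F\lesssim\sqrt{n+m},\quad\|\Psi(ab\t)\|\lesssim n+\sqrt{nL}.
\end{equation}
The first is (R1) with $k=k'=1$, and it implies the second because $\cN_u$ has rank at most $\min(n,3L)$. The third follows from (R4), and the fourth is (R2) with $k=1$.

\begin{lemma}\label{lem:reg}
There is an absolute $C_0$ with the following property. For each $t\ge1$, with probability at least $1-e^{-2tn}$, every point within distance $10\sqrt n$ of $\omega$ satisfies (R1)--(R4) with $tC_0$ in place of $C_0$.
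\end{lemma}

Call $M$ \emph{$k$-anchored} if the column space of $M$ or of $M\t$ has an orthonormal basis $B$ with $g(B)\lesssim\sqrt{n+Lk}$. By \eqref{eq:conseq}, every matrix of rank one is $r$-anchored and every matrix is $n$-anchored. If $\fa\le1/2$, then $g(V)\lesssim\sqrt{n+m}$ and the singular values of $V$ are at least one, so all matrices $VB\t$ and $BV\t$ are $r$-anchored. Put $|M|_D=\|D^{-1}M\|_F+\|MD^{-1}\|_F$.

\begin{lemma}\label{lem:bil}
Let $\omega$ be regular and let $M,M'$ have rank at most $k$. Put $[M]=0$ if $M$ is $k$-anchored and $[M]=\|M\|_*$ otherwise. Then
\[
|\tr(M'\Psi(M))|\lesssim\sqrt{n(n+Lk)}\,|M|_D|M'|_D+n\|M\|[M']+n\|M'\|[M].
\]
\end{lemma}

\begin{lemma}\label{lem:der}
Let $\omega$ be regular, $z\in\mathbb D$ and $\fa\le1/2$. In (b)--(d), matrices carry the Frobenius norm.
\begin{enumerate}
\item[(a)] $\|\partial_YK[\Xi]\|+\|\partial_YT[\Xi]\|_F\lesssim(\fa+\delta)\|\Xi\|_F$.
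\item[(b)] $\|\partial_\omega K\|+\|\partial_\omega T\|\lesssim\delta/\sqrt n$, and $\|\partial_\omega K_1\|+\|\partial_\omega T_1\|\lesssim\fa\delta/\sqrt n$.
\item[(c)] Let $u=D\xi$ for a real unit vector $\xi$, and let $\mathcal H_u=\{(a_{jl}u\t+ua_{jl}\t)_{j,l}:a_{jl}\in\mathbb R^n\}$. The restriction of $\partial_\omega T$ to $\mathcal H_u$ has Hilbert--Schmidt norm $O(\delta/\|u\|)$.
\item[(d)] $\|\partial_zK\|+\|\partial_zT\|\lesssim n^{3/2}\delta$.
\end{enumerate}
\end{lemma}

The next lemma is the central step.

\begin{lemma}\label{lem:branch}
If $\eps\le c$, there is a set $\Omega$ with $\p(\Omega)\ge1-e^{-n}$ such that every $\omega$ at distance less than $10\sqrt n$ from $\Omega$ is regular and has solutions $Y(\omega,z)$, $z\in\mathbb D$, of $T(Y)=Y$ with
\[
\fa\lesssim\delta,\qquad\|Y-T(0)\|\lesssim\delta\eps .
\]
The function $Y$ is smooth in $\omega$, holomorphic in $z$ and zero at $z=0$. It depends on $(\omega,z)$ only through $Z$.
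\end{lemma}

Two further lemmas identify this solution and compute it.

\begin{lemma}\label{lem:curv}
Let $\omega\in\Omega$, $z=(1,0,0)$ and $Q_*=Q(Y(\omega,z))$. To each $\Delta=Q-Q_*$ with $Q\in\mathcal F$ one can assign $\cE\gtrsim\|\Delta\|_F^2$ so that, for any two such matrices,
\[
-\langle H(Q_*),\Delta\rangle=(1+O(\delta))s^2\cE,\qquad
\langle\Delta',H(\Delta)\rangle\le\|\Delta\|s^2\cE'+C(\delta s^2+n\sqrt L)(\cE+\cE').
\]
If $Q$ and $Q'$ are projections, the term $n\sqrt L$ can be omitted.
\end{lemma}

\begin{lemma}\label{lem:spec}
Let $H$ be complex symmetric with $s^{-2}DHD=P+K$ and $\|K\|\le c$. Then $Y=FK\bar V$ has a solution with $\|Y\|\lesssim\|K\|$, and $Q(Y)$ is the spectral projection for the $r$ eigenvalues of $H$ of largest modulus. If $H$ is real, these are $1+O(\|K\|)$ times the corresponding eigenvalues of $\Lambda$.
\end{lemma}

We prove the theorem first and the lemmas afterwards.

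\begin{proof}[Proof of Theorem~\ref{thm:est}]
We work on the event that $\omega=(N,W_b,W_b')$ lies in $\Omega$.

(a) On projections of rank $r$, $f(Q)=\langle Q,H(Q)\rangle$ equals $\sum_l\|QA_lQ\|_F^2-mr$, so $\hat P$ maximizes $f$. By Lemma~\ref{lem:curv} and $\|\Delta\|\le1$,
\[
f(Q)-f(Q_*)=2\langle H(Q_*),\Delta\rangle+\langle\Delta,H(\Delta)\rangle\le(-1+C\delta)s^2\cE .
\]
Hence $Q_*$ is the unique maximizer, and $\|\sin\Theta(\hat U,U)\|\le\|X\|\lesssim\delta$.

(b) By (R4), Lemma~\ref{lem:spec} applies to $H(I)$ with $\|K\|\lesssim\delta+n\sqrt L/s^2$. So $Q_0$ has the form \eqref{eq:Qt} and $\|Q_0-Q_*\|\le1/8$. Thus $Q_*$ is feasible in \eqref{eq:sdp}, and $\|\Delta_t\|\le1/4$. Optimality of $Q_{t+1}$ gives
\[
0\le\langle H(Q_*),\Delta_{t+1}\rangle+\langle H(\Delta_t),\Delta_{t+1}\rangle
\le-\tfrac34s^2\cE_{t+1}+C(\delta s^2+n\sqrt L)(\cE_t+\cE_{t+1}).
\]
Therefore $\cE_{t+1}\le\cE_t/4$. Finally $\cE_0\lesssim|\langle P+K(Y),\tilde Q_0-\tilde Q_*\rangle|\lesssim n$.

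(c) The path is $z:(1,0,0)\to(1,i,0)\to(1,i,1)$. By Lemmas~\ref{lem:der}(a) and~\ref{lem:branch}, $Y_*=Y(\omega,z)$ is a nondegenerate solution along it, and it starts at $\hat P$. Suppose $\|Y-Y_*\|_F\lesssim\delta$. Then $\fa\lesssim\delta$ on the segment $[Y_*,Y]$, by Lemma~\ref{lem:der}(a) and \eqref{eq:conseq}. By Lemma~\ref{lem:spec}, the leading spectral projection of $H(Q(Y))$ is $Q(Y^+)$, where $Y^+=F(Y^+)K(Y)\bar V(Y^+)$. We have
\[
\|Y^+-T(Y)\|_F\lesssim\delta\|Y^+-Y\|_F,\qquad\|T(Y)-Y_*\|_F\lesssim\delta\|Y-Y_*\|_F .
\]
So one eigendecomposition at least halves $\|Y-Y_*\|_F$. A step of size $n^{-2}$ in $z$ moves $Y_*$ by at most $\delta$, by Lemma~\ref{lem:der}(d). One iteration per step therefore tracks the path, and $t$ more at each endpoint give the stated accuracy.

(d) As in (c), $\fa=O(\delta)$ on any Frobenius ball of radius $O(\delta)$ about $Y_*$. With step size $\eta$, the algorithm replaces the span of $V$ by that of $V+V_\perp\Gamma$, where $\Gamma=(\eta s^2/L)M_Y(T(Y)-Y)J^{-1}$. This is the map $X\mapsto(X+\Gamma)(I-X\t\Gamma)^{-1}$. By Lemma~\ref{lem:der}(a), its derivative is $\Xi\mapsto\Xi(I-\eta\Lambda/L)+O(\delta\|\Xi\|_F)$, with constants depending on $r,\kappa$. The prescribed step size satisfies $c'\le\eta\max_l\|R_l\|^2\le1$ for a fixed $c'>0$, so $\|I-\eta\Lambda/L\|\le1-c'/\kappa^2$. The map thus contracts the ball towards its fixed point $Y_*J$.
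\end{proof}

\subsection{Proof of Lemma~\ref{lem:reg}}

Let $\mathsf M$ be a fixed symmetric matrix and $x\ge n$. The Hanson--Wright inequality and concentration of $\|\mathsf M\omega\|$ show that, with probability at least $1-Ce^{-x}$,
\[
\sup_{\|\omega'-\omega\|\le10\sqrt n}|(\omega')\t\mathsf M\omega'-\tr\mathsf M|\lesssim\sqrt x\|\mathsf M\|_F+x\|\mathsf M\| .
\]
We apply this to the real and imaginary parts of each coefficient of the polynomials in $z$, with the other arguments fixed.
\begin{itemize}
\item In (R1), $0\preceq\mathsf M\preceq I$ and $\tr\mathsf M\le3Lkk'$. Take $x=Ctn(k+k')$.
\item In (R2), $\mathsf M$ is the symmetrization of a diagonal matrix with entries $w_i1\{i\le j\}$, indexed by $(i,j,l)$, multiplied on each side by a contraction. So $\|\mathsf M\|\lesssim\sqrt{L/n}$ and $\|\mathsf M\|_F\lesssim\sqrt{Lk}$. Take $x=Ctnk$.
\item For $a\t\Psi(P)b$ and $a\t\Psi(I)b$ with unit $a,b$, we have $\|\mathsf M\|\lesssim1$, and $\|\mathsf M\|_F\lesssim\sqrt m$ or $\sqrt{nL}$ respectively. Take $x=Ctn$. The remaining expression $a\t\sum_lN_l^jS_lDb$ is linear in $\omega$, with coefficient vector of norm at most $s$.
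\end{itemize}
Each expression (its square root, for (R1)) is the norm of a multilinear function of at most five arguments. These range over unit balls of normed spaces, of total dimension $O(n(k+k'))$, $O(nk)$ and $O(n)$ in the three cases. A union bound over $1/10$-nets and over $k,k'$ proves (R1), (R2) and (R4).

For (R3), the norm of $\cG$ is $\|\sum_lZ_l\otimes G_l\|$. We use a theorem of \citet{HT}, in the form proved by \citet{Pisier}. If the $\Gamma_l$ are independent $n\times n$ matrices of independent complex Gaussian entries with variance $1/n$, and the $G_l$ are Hermitian $n\times n$ matrices, then
\[
\E\Big\|\sum_l\Gamma_l\otimes G_l\Big\|\le C\Big\|\sum_lG_l^2\Big\|^{1/2}.
\]
A {\sf GOE} matrix has the law of $\sqrt{n/8}\,(\Gamma+\bar\Gamma+\Gamma\t+\bar\Gamma\t)$, so $\E\|\sum_lN_l^j\otimes G_l\|\lesssim\sqrt n$. This norm is $1$-Lipschitz in $N^j$, because $\sum_l\|M'G_lM\t\|_F^2\le\|M'\|^2\|M\|_F^2$. Gaussian concentration completes the proof.\qed

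\subsection{Proof of Lemma~\ref{lem:bil}}

Take singular value decompositions $M=\sum_{i\le k}\sigma_ia_ib_i\t$ and $M'=\sum_{j\le k}\sigma_j'a_j'(b_j')\t$, with decreasing singular values, padded by zero vectors. Then
\[
\tr(M'\Psi(M))=\sum_{i,j}\sigma_i\sigma'_j\,(b_j')\t\Psi(a_ib_i\t)a_j' .
\]
The form is symmetric in $M,M'$, so it suffices to treat $i\le j$. We use Abel summation: if $|\sum_{j\le k'}c_j|\le C_1k'$ for all $k'$, then $|\sum_jp_jc_j|\le C_1\sum_jp_j$ for every decreasing sequence $p_j\ge0$.

Let $h\le n/L$ be the number of indices with $\sigma_i>\sqrt{L/n}\|M\|_F$. By (R2) and Abel summation, the terms with $i>h$ contribute at most
\[
C\sqrt{nL}\|M\|_F\|M'\|_*\le C\sqrt{nLk}\|M\|_F\|M'\|_F .
\]
For $i\le h$, the centering part of $\Psi$ contributes at most $3L\sqrt{hk}\|M\|_F\|M'\|_F$, which obeys the same bound. What remains is at most $\sum_{i\le\min(h,j)}\sigma_i\sigma_j'x_{ij}y_{ij}$, where
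\[
x_{ij}^2=\sum_l|(b_j')\t Z_la_i|^2,\qquad y_{ij}^2=\sum_l|b_i\t Z_la_j'|^2 .
\]
Put $c_j=\sum_{i\le\min(h,j)}(x_{ij}^2+y_{ij}^2)$. Since $Lh\le n$, (R1) gives $\sum_{j\le k'}c_j\lesssim nk'$. The remaining sum is therefore at most $\|M\|\sum_j\sigma_j'c_j\lesssim n\|M\|\|M'\|_*$.

Suppose now that $M'$ is anchored, say through the $b_j'$. Then $\sum_jx_{ij}^2\lesssim(n+Lk)\|D^{-1}a_i\|^2$. By Cauchy--Schwarz, the remaining sum is at most
\[
\Big(\sum_{i,j}\sigma_i^2x_{ij}^2\Big)^{1/2}\Big(\sum_j(\sigma_j')^2c_j\Big)^{1/2}\lesssim\sqrt{n+Lk}\,\|D^{-1}M\|_F\cdot\sqrt n\|M'\|_F .
\]
If $M'$ is anchored through the $a_j'$, exchange $x$ and $y$.\qed

\subsection{Proof of Lemma~\ref{lem:der}}

(a) Let a dot denote the derivative in the direction $\Xi$, with $\|\Xi\|_F=1$. By \eqref{eq:Qt}, $\|\dot{\tilde Q}\|_F\lesssim1$ and $\|P\dot{\tilde Q}P\|_F\lesssim\|Y\|$. With (R3), the first two terms of \eqref{eq:K1} have derivatives of Frobenius norm $O(\fa+\delta)$.

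For the third term, write $\dot Q=M+M\t$ with $M=(I-Q)\dot QQ$. This matrix has rank at most $r$ and is $r$-anchored. Also $|M|_D\lesssim1$, because $\dot Q=D\dot{\tilde Q}D$ and $\|D^{-1}QD\|\lesssim1$. Apply Lemma~\ref{lem:bil} with $M'=Dab\t D$ for unit vectors $a,b$, and with $M'=D\bar V\Gamma\t FD=VJ\Gamma\t V_\perp\t$ for $\|\Gamma\|_F=1$. Both are $r$-anchored and have $|M'|_D\lesssim1$. We obtain
\[
\|D\Psi(\dot Q)D\|+\|FD\Psi(\dot Q)D\bar V\|_F\lesssim\beta\lesssim\delta s^2 .
\]
Differentiating $F$ and $\bar V$ in $T=FK\bar V$ adds $O(\|K\|)$.

(b) A change $\dot Z$ of the noise changes $K$ by $s^{-2}D\sum_l\dot Z_lQA_lD$ plus its transpose. For unit $\xi$, the bound on $g(V)$ gives
\begin{equation}\label{eq:stack}
\sum_l\|QA_lD\xi\|^2\lesssim s^2+m=s^4\delta^2/n .
\end{equation}
This bounds the spectral norm of the stacked matrices $QA_lD$ and proves the first claim. For $K_1$, replace $Q$ by
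\[
Q-P=(V-U)(V\t V)^{-1}V\t+U\big((V\t V)^{-1}V\t-U\t\big).
\]
This matrix has norm $O(\fa)$ and $g(Q-P)\lesssim\fa\sqrt{n+m}$, so \eqref{eq:stack} gains a factor $\fa^2$. The claim for $T_1$ follows because $F$ and $\bar V$ are within $\fa$ of their values at $Y=0$.

(c) The map $a\mapsto au\t+ua\t$ has singular values at least $\|u\|$. It therefore suffices to take independent standard Gaussian $a_{jl}$ and show that the change in $T$ has second moment $O(\delta^2)$. With $a_l=\sum_jz_ja_{jl}$, this change is
\[
s^{-2}\sum_lV_\perp\t\big(a_lu\t QA_l+ua_l\t QA_l+A_lQa_lu\t+A_lQua_l\t\big)VJ .
\]
Recall that $V_\perp=DF\t$ and $VJ=D\bar V=QVJ$, and that $Qu=D\xi'$ with $\|\xi'\|\lesssim1$. Up to constants, the four sums have second moments at most
\[
n\sum_l\|QA_lD\xi'\|^2,\qquad\sum_l\|QA_lD\|_F^2,\qquad\sum_l\|QA_lD\|_F^2,\qquad r\sum_l\|A_lD\xi'\|^2 .
\]
The first three are $O(n(s^2+m))$ by \eqref{eq:stack}. The last is $O(r(s^2+nL))$ by \eqref{eq:conseq}. All are $O(s^4\delta^2)$.

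(d) By \eqref{eq:K0}--\eqref{eq:conseq} and (R3), the part of $K$ that depends on $z$ has Frobenius norm at most $C\sqrt n\,\delta+Cs^{-2}\sqrt n\,r(n+\sqrt{nL})\lesssim n^{3/2}\delta$ on $\mathbb D$. It is a quadratic polynomial in $z$, so its derivative obeys the same bound.\qed

\subsection{Proof of Lemma~\ref{lem:branch}}

Fix $c_1\le1/2$ such that $\fa,\delta\le c_1$ implies $\|\partial_YT\|\le1/2$. A \emph{branch of radius $\rho$} at a regular $\omega$ is a continuous family of solutions on $\rho\mathbb D$ with $Y=0$ at $z=0$ and $\fa\le c_1$. By the implicit function theorem, a branch is unique and holomorphic. Its value at $z$ is obtained by continuation along the data $S+tZ$, $0\le t\le1$, so it depends only on $Z$.

Let $\Omega_\rho$ be the set of $\omega$ whose ball of radius $10\sqrt n$ is regular and which have a branch of radius $\rho$ with $\fa\le C_*\delta$. We choose $C_*$ at the end. Constants $C'$ may depend on it, while constants $C$ do not. By Lemma~\ref{lem:reg}, $\p(\Omega_0)\ge1-e^{-n}$. We assume $\p(\Omega_\rho)\ge1-e^{-n}$ and prove the same for $\rho'=\min(1,\rho+n^{-2})$.

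\medskip\noindent\textbf{Step 1: Extension.} As long as $\fa\le c_1$, Lemma~\ref{lem:der} and \eqref{eq:conseq} show that a solution moves with $(\omega,z)$ according to
\[
\|dY\|_F\le C\delta\big(n^{-1/2}\|d\omega\|+n^{3/2}\|dz\|\big),\qquad
|d\fa|\le C(\delta+\fa)n^{-1/2}\|d\omega\|+C\delta n^{3/2}\|dz\| .
\]
Continue the solution along straight segments. By Gronwall's inequality, each $\omega$ at distance less than $10\sqrt n$ from $\Omega_\rho$ has a branch of radius $\rho'$ with $\fa\le C'\delta<c_1$, depending smoothly on $\omega$. On each of these balls, $Y$ is $C\delta/\sqrt n$-Lipschitz in $\omega$. By Lemma~\ref{lem:der}(a,b), $K_1$ evaluated on the branch is $C'\delta^2/\sqrt n$-Lipschitz in spectral norm.

\medskip\noindent\textbf{Step 2: Leaving out one direction.} Fix $z\in\rho'\mathbb D$ and a real unit vector $\xi$, and put $u=D\xi$. Let $\chi=(1-\operatorname{dist}(\omega,\Omega_\rho))_+$. Let $Y^u$ be the average of $\chi Y$ over the component of $\omega$ in $\mathcal H_u$. The matrix $\cN_u$ depends only on that component, so it is independent of $Y^u$. Also $\|Y^u\|\le C'\delta$. The Gaussian Poincar\'e inequality on $\mathcal H_u$ and Lemma~\ref{lem:der}(c) give
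\[
\E\|\chi Y-Y^u\|_F^2\le C\delta^2/\|u\|^2+C'r\delta^2e^{-n}\le C\delta^2/\|u\|^2 .
\]
By \eqref{eq:K1}, $\xi\t K_1\xi=k(Y)+O(\|Y\|^2)$, where
\[
k(Y)=2s^{-1}\langle D\tilde Q,\cG(u\xi\t)\rangle+s^{-2}u\t\Psi(Q-P)u .
\]
For fixed $Y$ this is a centered polynomial in $\cN_u$, with variance at most $C\|Y\|^2(s^{-2}+ms^{-4})\le C\|Y\|^2\delta^2$. By Markov's inequality, with probability at least $3/4$ we have $\omega\in\Omega_\rho$ and
\begin{equation}\label{eq:loo}
\|u\|\|Y-Y^u\|_F\le C\delta,\qquad|k(Y^u)|\le C'\delta^2,\qquad\big\|\tbinom0{Y^u}\t\cN_u\big\|_F\le C\sqrt L\|u\|\|Y^u\|_F .
\end{equation}

On this event we compare $k(Y)$ with $k(Y^u)$. Since $\|Y-Y^u\|_F\|\cN_u\|\le C\delta\sqrt{n+L}$, the bound $\|V\t\cN_u\|_F\le C\sqrt{n+m}$ holds along the whole segment between them. There $\dot Q=BV\t+VB\t$ with $\|B\|_F\le C\|\dot Y\|_F$. We claim
\[
|u\t\Psi(BV\t)u|\le C\beta\|u\|\|B\|_F .
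\]
If $L\le n$, the left side is at most $C\|B\|_F(\|\cN_u\|\|V\t\cN_u\|_F+L\sqrt r\|u\|^2)$, which suffices. If $L>n$, use the last bound in \eqref{eq:conseq} and $\|BV\t\|_*\le C\sqrt r\|B\|_F$. Together with (R3), the claim gives $|\dot k|\le C\delta\|u\|\|\dot Y\|_F$. Hence \eqref{eq:loo} implies
\begin{equation}\label{eq:median}
|\xi\t K_1\xi|\le C'\delta^2,\qquad\big\|\tbinom0Y\t\cN_u\big\|_F\le C(\|Y\|+\delta)\sqrt{n+m}.
\end{equation}

\medskip\noindent\textbf{Step 3: All directions.} By Gaussian isoperimetry, the $10\sqrt n$-neighborhood of a set of probability at least $1/2$ has probability at least $1-e^{-50n}$. By Step 1, the first bound in \eqref{eq:median} therefore holds with this probability, after enlarging $C'$. Take a union bound over a $1/4$-net of vectors $\xi$, of size at most $9^n$, and an $n^{-2}$-net of points $z$, of size $O(n^{12})$. The real and imaginary parts of $K_1$ are symmetric. So with probability at least $1-e^{-2n}$, for all $z\in\rho'\mathbb D$,
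\begin{equation}\label{eq:K1bd}
\|K_1\|\le C'\delta^2+C\delta/\sqrt n\le C'\delta\eps\le\delta .
\end{equation}
It follows that $\|K\|\le C\delta$ and $\|Y\|=\|FK\bar V\|\le C\delta$.

Now fix $z$ and $\xi$ again. With probability at least $1/2$, we have $\omega\in\Omega_\rho$, $\|Y\|\le C\delta$ and \eqref{eq:median}. On the ball about such a point, $\|Y\|\le C\delta$ still holds, and $\|\binom0Y\t\cN_u\|_F$ is $C\delta\sqrt{(n+L)/n}$-Lipschitz in $\omega$. Isoperimetry and the same union bound give $g(\binom0Y)\le C\delta\sqrt{n+m}$ for all $z\in\rho'\mathbb D$, with probability at least $1-e^{-2n}$.

We have shown $\fa\le C\delta$ with $C$ independent of $C_*$. Take $C_*$ to be this constant, and then take the bound $c$ on $\eps$ small enough. With Lemma~\ref{lem:reg}, $\p(\Omega_{\rho'})\ge1-3e^{-2n}\ge1-e^{-n}$, which closes the induction.

Let $\Omega$ be the event obtained in the last step, including \eqref{eq:K1bd}. Step 1 extends the branch and the bounds to its neighborhood. Finally, $\|Y-T(0)\|\lesssim\|K_1\|+\|Y\|\|K(0)\|\lesssim\delta\eps$.\qed

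\subsection{Proofs of Lemmas~\ref{lem:curv} and~\ref{lem:spec}}

If $s^{-2}DHD=P+K$ and $Y=FK\bar V$ with $\|Y\|\le1/2$, then $\|Y\|\lesssim\|K\|$. The identities $VJ=D\bar V$ and $V_\perp=DF\t$ then give, for small $\|K\|$,
\begin{equation}\label{eq:blocks}
V_\perp\t HV=0,\qquad V\t HV=\Lambda^{1/2}(I+O(\|K\|))\Lambda^{1/2},\qquad\|V_\perp\t HV_\perp\|\lesssim s^2\|K\| .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
With $K$ fixed, $Y\mapsto FK\bar V$ maps $\{\|Y\|\le1/2\}$ into itself with Lipschitz constant below one, so it has a fixed point. By \eqref{eq:blocks} and symmetry, the ranges of $V$ and $V_\perp$ are invariant under $H$. The eigenvalues on the first are those of $(V\t V)^{-1}V\t HV$, and have modulus at least $s^2/2$. Those on the second have modulus $O(s^2\|K\|)$. In the real case, the last claim follows from the min-max principle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curv}]
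Let $V,V_\perp$ belong to $Q_*$, and decompose
\[
\Delta=-V\Sigma V\t+V_\perp\Xi V\t+V\Xi\t V_\perp\t+V_\perp\Sigma_\perp V_\perp\t,\qquad\cE:=\tr(J^{-2}\Sigma)=\tr(\Lambda\Sigma)/s^2 .
\]
Since $0\preceq Q\preceq I$, both $\Sigma$ and $\Sigma_\perp$ are positive semidefinite, and
\[
Q_*Q(I-Q_*)QQ_*\preceq Q_*QQ_*-(Q_*QQ_*)^2\preceq Q_*-Q_*QQ_* .
\]
As $V_\perp\t V_\perp\succeq I$, this gives $\Xi\t\Xi\preceq\Sigma$, so $\|\Xi J^{-1}\|_F^2\le\cE$. The four summands, and $\Sigma,\Xi,\Sigma_\perp$, have norm at most $\|\Delta\|\le1$. Since $\tr\Delta=0$, the last summand has trace at most $2\tr\Sigma\le2\cE$, and so does $\Sigma_\perp$. Using $D^{-1}V=\bar VJ^{-1}$ and $D^{-1}V_\perp=F\t$, we see that each summand $M$ has $|M|_D^2\lesssim\cE$. This gives $\|\Delta\|_F^2\lesssim\cE$. The first assertion follows from \eqref{eq:blocks}.

For the second, split $\langle\Delta',H(\Delta)\rangle$ by its degree in the noise.

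\emph{Degree zero.} We have $U\t\Delta U=-\Sigma+JM_0J$, where $JM_0J=-X\t\Xi-\Xi\t X+X\t\Sigma_\perp X$. Here $\|JM_0J\|\lesssim\delta$ and $\|M_0\|_F^2\lesssim\delta^2\cE$. For any $B$ we have $|\sum_l\tr(\Sigma'R_lBR_l)|\le\|B\|s^2\cE'$, and likewise for $\Sigma$. The term containing both $M_0$ and $M_0'$ is at most $s^2\|M_0\|_F\|M_0'\|_F$, since $JR_lJ/s$ is the nonzero block of $G_l$. The total is at most $\|\Delta\|s^2\cE'+C\delta s^2(\cE+\cE')$.

\emph{Degree one.} This term is $2s\tr(D^{-1}\Delta'\cG(\Delta D^{-1}))$, which is $O(s\sqrt{n\cE\cE'})$ by (R3).

\emph{Degree two.} Lemma~\ref{lem:bil} with $k=n$ gives the bound $Cn\sqrt{L\cE\cE'}$. For projections, all four summands have rank at most $r$. The first three are $r$-anchored, and the last has nuclear norm at most $2\cE$. Lemma~\ref{lem:bil} with $k=r$ then gives $C\beta(\cE+\cE')$.
\end{proof}

\section{Proofs for Normal Approximation and Inference}

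\subsection{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

Let $E_l$ and $B_l$ be the upper left $r\times r$ and lower left $(n-r)\times r$ blocks of $Z_l$. We write $E_l^j,B_l^j$ for those of $N_l^j$. Put $Y_0=T(0)$, so that
\[
Y_0J=\sum_lB_l(R_l+E_l)\Lambda^{-1}.
\]
Define $\phi(Y,Y')=\frac12\tr[(Q(Y)-Q(Y'))^2]$ and $\phi_0(Y,Y')=\tr[(Y-Y')J^2(Y-Y')\t]$. For $z,z'\in\mathbb D$ and $\omega$ near $\Omega$, the remainder is
\[
\Upsilon_{z,z'}(\omega)=\phi\big(Y(\omega,z),Y(\omega,z')\big)-\phi_0\big(Y_0(\omega,z),Y_0(\omega,z')\big).
\]
For $(z,z')=((1,0,0),0)$, call the $\phi_0$ term $\ell_0$ and the remainder $\Upsilon_1$. For $(z,z')=((1,i,1),(1,i,0))$, call them $q$ and $\Upsilon_2$. With probability at least $1-ne^{-n}$, all $\omega_b=(N,W_b,W_b')$ lie in $\Omega$. Then, by Theorem~\ref{thm:est} and its proof,
\begin{equation}\label{eq:decomp}
\ell=\ell_0+\Upsilon_1(\omega_1),\qquad\hat\mu=\frac1n\sum_b\operatorname{Re}\big[q(\omega_b)+\Upsilon_2(\omega_b)\big].
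\end{equation}
Note that $\bar\nu=\delta^2\|J^2\|_F/\sqrt n\ge\delta^2/\sqrt n$.

\medskip\noindent\textbf{Step 1: The remainders have small variance.} Let $\|Y\|,\|Y'\|\lesssim\delta$. The derivative of $\phi$ in $Y$ is $\tr[D^2(\tilde Q-\tilde Q')D^2\dot{\tilde Q}]$. By \eqref{eq:Qt}, the diagonal blocks of $D^2(\tilde Q-\tilde Q')D^2$ have Frobenius norm $O(\delta^2\|J^2\|_F)$, and its lower left block is $(Y-Y')J^2$ up to the same error. The lower left block of $\dot{\tilde Q}$ is $\dot Y+O(\delta^2\|\dot Y\|_F)$. So the gradient of $\phi-\phi_0$ in $(Y,Y')$ has norm $O(\delta^2\|J^2\|_F)$.

Lemma~\ref{lem:branch} gives $\|Y-Y_0\|\lesssim\delta\eps$. Differentiating $Y=Y_0+T_1$ and using Lemma~\ref{lem:der}(a,b) gives $\|\partial_\omega Y\|\lesssim\delta/\sqrt n$ and $\|\partial_\omega(Y-Y_0)\|\lesssim\delta^2/\sqrt n$. Hence
\begin{equation}\label{eq:rem}
|\Upsilon_{z,z'}|\lesssim r\delta^2\eps\le n^{3/2}\eps\bar\nu,\qquad\|\nabla_\omega\Upsilon_{z,z'}\|\lesssim\eps\bar\nu .
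\end{equation}
Let $\chi=(1-\operatorname{dist}(\omega,\Omega))_+$. Its gradient vanishes outside an event of probability $e^{-n}$. The Poincar\'e inequality gives $\operatorname{Var}(\chi\Upsilon_j)\lesssim\eps^2\bar\nu^2$ for $j=1,2$.

\medskip\noindent\textbf{Step 2: The remainders have nearly the same mean.} For $\omega\in\Omega$, the function $v(\zeta)=\Upsilon_{(\zeta,i\zeta,1),(\zeta,i\zeta,0)}(\omega)$ is holomorphic on the closed unit disc. So $v(0)$ is the average of $v(e^{i\theta})$ over $\theta$.

Let $\omega^\theta$ be obtained from $\omega$ by replacing $N^1+iN^2$ with $e^{i\theta}(N^1+iN^2)$. Let $\omega^\circ$ be obtained by exchanging $N^1$ and $N^3$. Both have the law of $\omega$. Since $Y$ and $Y_0$ depend only on $Z$, we have $v(e^{i\theta})=\Upsilon_2(\omega^\theta)$ if $\omega^\theta\in\Omega$, and $v(0)=\Upsilon_1(\omega^\circ)$ if $\omega^\circ\in\Omega$. Take expectations over $\Omega$ for each fixed $\theta$, and bound the exceptional events using \eqref{eq:rem}. This gives
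\[
|\E\chi\Upsilon_1-\E\chi\Upsilon_2|\lesssim n^{3/2}e^{-n}\eps\bar\nu\lesssim\eps\bar\nu .
\]

\medskip\noindent\textbf{Step 3: The leading term of the loss.} Put $\tilde\Lambda=\sum_l(R_l+E_l^1)^2$ and $z=(1,0,0)$. Given $(E_l^1)$, the $n-r$ rows of $Y_0J$ are independent centered Gaussian vectors with covariance $\frac12\Lambda^{-1}\tilde\Lambda\Lambda^{-1}$. So $\ell_0=\|Y_0J\|_F^2$ has conditional mean and standard deviation
\[
\tilde\mu=\frac{n-r}2\tr(\Lambda^{-2}\tilde\Lambda),\qquad\tilde\nu=\sqrt{\frac{n-r}2}\,\|\Lambda^{-1}\tilde\Lambda\Lambda^{-1}\|_F .
\]
Let $\mathsf Z=(\ell_0-\tilde\mu)/\tilde\nu$. Standardized Gaussian quadratic forms have uniformly bounded third absolute moments. The Berry--Esseen theorem therefore gives the stated bound for $\mathsf Z$.

The upper left block of $H(P)$ is $\tilde\Lambda-mI$. On $\Omega$, $\|K(0)\|\lesssim\delta$ thus gives $\tilde\Lambda=mI+\Lambda^{1/2}(I+O(\delta))\Lambda^{1/2}$. Consequently $\tilde\nu=(1+O(\delta))\nu$, and $\tilde\mu\le(1+C\delta)\mu_\lambda$ on $\cP(\lambda)$.

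\medskip\noindent\textbf{Step 4: The leading term of the bootstrap.} Now let $B_l,E_l$ be the blocks of $N_l^1+iN_l^2$. Then $q=\tr(\Lambda^{-2}\Gamma\t\Gamma)$, where $\Gamma=\sum_l[B_l^3(R_l+E_l+E_l^3)+B_lE_l^3]$. Averaging $\Gamma\t\Gamma$ over $N^3$ gives
\[
\frac{n-r}2\Big(\sum_l(R_l+E_l)^2+mI\Big)+\frac12\sum_l\big(B_l\t B_l+\tr(B_l\t B_l)I\big).
\]
Averaging over $N^2$ turns $\sum_l(R_l+E_l)^2$ into $\tilde\Lambda-mI$. Therefore
\[
\E[q\mid N^1]=\tilde\mu+\frac12\Big\langle\Lambda^{-2}+\tr(\Lambda^{-2})I,\ \sum_l\Big((B_l^1)\t B_l^1-\frac{n-r}2I\Big)\Big\rangle .
\]
The last term is centered, with standard deviation at most $C\sqrt{nm}\tr(\Lambda^{-2})\le C\delta\sqrt r\|\Lambda^{-1}\|_F\le C\delta\bar\nu$.

Next, $\|\nabla q\|\lesssim\|J^2\|_F\max_z\|Y_0\|\max_z\|\partial_\omega Y_0\|$. By Lemma~\ref{lem:reg}, \eqref{eq:K0} and \eqref{eq:stack} at $Y=0$, this is $O(t^2\bar\nu)$ with probability at least $1-e^{-2tn}$, for all $t\ge1$. The Poincar\'e inequality gives $\operatorname{Var}(q)\lesssim\bar\nu^2$. The $q(\omega_b)$ are independent given $N$, so
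\[
\E\Big|\frac1n\sum_bq(\omega_b)-\tilde\mu\Big|^2\lesssim(n^{-1}+\delta^2)\bar\nu^2 .
\]

\medskip\noindent\textbf{Step 5: Conclusion.} By \eqref{eq:decomp}, the expansion holds with
\[
\Res=(\tilde\nu-\nu)\mathsf Z\,1\{\omega_1\in\Omega\}+\Big[\tilde\mu-\frac1n\sum_b\operatorname{Re}q(\omega_b)\Big]+\Big[(\chi\Upsilon_1)(\omega_1)-\frac1n\sum_b\operatorname{Re}(\chi\Upsilon_2)(\omega_b)\Big].
\]
Steps 1--4 bound the second moment of each term by $C\eps^2\bar\nu^2$. The bound on $\ell$ follows from $\ell=\tilde\mu+\tilde\nu\mathsf Z+O(r\delta^2\eps)$, because $\mu_\lambda\asymp r\delta_\lambda^2$ and $\nu_\lambda=o(\mu_\lambda)$.

For the limit theorem, note that $\Lambda^{-1}+m\Lambda^{-2}$ dominates both $\Lambda^{-1}$ and $(\delta^2/n)J^4$. So $\bar\nu/\nu\le2\min\{1+m/s^2,\|J^2\|_F/\|J^4\|_F\}$. The last ratio is at most $\kappa^2$, since $J^2\succeq\kappa^{-2}I$. It is also at most $r^{1/4}$, since $\|J^2\|_F^2\le\sqrt r\|J^4\|_F$ and $\|J^4\|_F\ge1$. Under the stated condition we thus have $\eps\bar\nu/\nu\to0$. Finally, $\hat\nu/\nu\to1$ in probability by \eqref{eq:scale} below.\qed

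\subsection{Proof of Theorem~\ref{thm:ci}}\label{app:ci}

The data sets $A^+$ and $A^-$ are independent, each with noise variance $2$. Condition on $Q=\hat P^+$, and let $N^-$ be the noise in $A^-$. The net argument for (R4) shows that, with probability at least $1-e^{-n}$, for all $x$,
\[
\Big\|\sum_lN_l^-QS_lx\Big\|\lesssim\sqrt n\,\|\Lambda^{1/2}U\t x\|,\qquad\Big\|\sum_lN_l^-QN_l^--L(Q+rI)\Big\|\lesssim\beta .
\]
This holds at every parameter, and has two consequences.

First, suppose $\eps\le c_1$ for a small absolute $c_1$. Theorem~\ref{thm:est}(a), applied to $A^+/\sqrt2$, gives $\|Q-P\|\lesssim\delta$. Since $\sum_lDS_l^2D=s^2P$, we get $\|s^{-2}DH^-D-P\|\le\|Q-P\|+C\delta\lesssim\delta$. By Lemma~\ref{lem:spec}, with probability at least $1-2e^{-n}$,
\begin{equation}\label{eq:scale}
\hat\eps/\eps,\quad\hat\nu/\nu,\quad\hat{\bar\nu}/\bar\nu\quad\text{are all }1+O(\delta).
\end{equation}
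This proves the bound on the length.

Second, at every parameter $H^-\preceq2U\Lambda U\t+C\beta I$. So the $r$th eigenvalue of $H^-$ is at most $2s^2+C\beta$. If $\delta\ge c_1/2$, then $s^2\lesssim\beta$, and hence $\hat\delta$ is at least a positive absolute constant.

We turn to coverage. If $n^{-1/2}>c_\alpha$, the interval is always $[0,r]$. Otherwise $n$ is large. If $\eps>2c_\alpha$, the two consequences show that the interval is $[0,r]$ with probability at least $1-2e^{-n}\ge1-\alpha$.

It remains to treat $\eps\le2c_\alpha$. By \eqref{eq:scale}, the half-width in step 4 is at least $z_{\alpha/2}\nu+\frac12\eps^{1/2}\bar\nu$. Since $\bar\nu\ge\nu$, Theorem~\ref{thm:clt} shows that the coverage is at least
\[
\p\big(|\mathsf Z|\le z_{\alpha/2}+\tfrac14\eps^{1/2}\big)-\p\big(|\Res|>\tfrac14\eps^{1/2}\bar\nu\big)-(n+2)e^{-n}
\ \ge\ 1-\alpha+\tfrac12\Phi'(z_{\alpha/2}+1)\eps^{1/2}-C\eps .
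\]
This is at least $1-\alpha$ if $c_\alpha$ is small enough.\qed

\section{Proofs of Lower Bounds}\label{app:lower}

We reduce Theorem~\ref{thm:lower} to the following one-dimensional fact. Let $\Phi_2(y)=2\Phi(y/2)-1$, which is concave and increasing on $[0,\infty)$.

\begin{lemma}\label{lem:oneD}
For each $\eta_0\in(0,1)$ there is $\eta_1>0$ with the following property. Let $p=e^{-\varphi}$ be a smooth density on $\mathbb R$ that vanishes at infinity, with $\int(\varphi''-1)_+p\le\eta_1$. Then every interval of length $y$ has probability at most $\Phi_2(y)+\eta_0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

Assume first that $\delta_\lambda\to0$. In this proof $s^2=L\lambda^2$ and $\gamma=2n/\delta_\lambda^2=2s^4/(s^2+m)$. Thus $\mu_\lambda=d/\gamma$ and $\nu_\lambda=\sqrt{2d}/\gamma$.

\medskip\noindent\textbf{Step 1: The prior.} We choose a prior that gives $\cP(\lambda)$ mass $1-o(1)$ and makes $U$ uniform. Let $h(Q)$ be the log posterior density of $P$ with respect to the uniform law. We use the metric on the Grassmannian whose geodesics through $P$ satisfy
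\[
\dot Q=\begin{pmatrix}0&\Xi\t\\\Xi&0\end{pmatrix},\qquad\ddot Q=2\operatorname{diag}(-\Xi\t\Xi,\ \Xi\Xi\t),
\]
with speed $\|\Xi\|_F$. We claim that at the true $P$, under the joint law of the parameter and the data,
\begin{equation}\label{eq:post}
\|\nabla h\|\le(1+\eta)\sqrt{\gamma d},\qquad\|\nabla^2h\|\le(1+\eta)\gamma,\qquad\text{where }\eta\ge0,\ \E\eta\to0 .
\end{equation}
Passing to subsequences, it suffices to consider two cases.

If $m/s^2\to0$, take $R_l=\lambda I$. Up to a constant, $h(Q)=\langle s^2P+sN_0,Q\rangle$ with $N_0$ a {\sf GOE} matrix. Then $\|\nabla h\|^2$ has the law of $2s^2\chi^2_d$, and $\|\nabla^2h\|\le2s^2+4s\|N_0\|$. Since $\gamma\sim2s^2$ and $s^2\gg n$, the claim follows.

If $m\gtrsim s^2$, then $m\gg n$, so $L\to\infty$. Take the $R_l$ to be independent {\sf GOE} matrices with variance $\tau^2=(1+L^{-1/4})s^2/m$. The bound on $\Psi(I)$ in Lemma~\ref{lem:reg}, in dimension $r$, shows that $\|\Lambda/(\tau^2m)-I\|$ is $O(L^{-1/2})$ in $L^2$. So $\cP(\lambda)$ has mass $1-o(1)$. Integrating out the $R_l$ gives, up to a constant, $h(Q)=\frac b2\langle Q,H(Q)\rangle$ with $b=\tau^2/(1+\tau^2)$. Note that $2bs^2\sim\gamma$.

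In the block notation of Appendix~\ref{app:clt}, the gradient is $2b\sum_lB_l(R_l+E_l)$. Its squared norm has mean $2b^2d(1+\tau^2)m\sim\gamma d$ and vanishing relative variance. The Hessian is
\[
b\langle\ddot Q,H(P)\rangle+b\langle\dot Q,H(\dot Q)\rangle=-2b\tr(\Xi\Lambda\Xi\t)+b\,O\big(\sqrt{n\|\Lambda\|}+\beta\big)\|\Xi\|_F^2 .
\]
Here we used $P\dot QP=0$, (R3), (R4) and Lemma~\ref{lem:bil}, with $I$ and $\|\Lambda\|$ in place of $D$ and $s^2$. This is allowed because the proofs of Lemmas~\ref{lem:reg} and~\ref{lem:bil} use only $\|D\|\le1$ and $\sum_lDS_l^2D\preceq s^2I$. The two blocks of $\dot Q$ are anchored through $U$. By the tail bound in Lemma~\ref{lem:reg}, the implied constant is a random variable with bounded moments. Since $s\sqrt n+\beta=o(s^2)$, this proves \eqref{eq:post}.

\medskip\noindent\textbf{Step 2: Polar coordinates about the estimator.} Almost surely, the range of $U$ is the graph over $\tilde U$ of a matrix $e^tX_0$ with $\|X_0\|_F=1$. Condition on the data, all auxiliary randomness and $X_0$. In graph coordinates the uniform law has density proportional to $\det(I+X\t X)^{-n/2}$. So $t$ has conditional density proportional to $e^{-\psi}$, where
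\[
\psi(t)=-td+\frac n2\sum_i\log(1+\tan^2\theta_i)-h .
\]
The principal angles satisfy $\tan\theta_i\propto e^t$, so $\dot\theta_i=\sin\theta_i\cos\theta_i$; dots now denote derivatives in $t$. The loss is $\tilde\ell=\sum_i\sin^2\theta_i$. Put $w=\sum_i\dot\theta_i^2\le\tilde\ell$. Then $d\tilde\ell/dt=2w$, $|\dot w|\le2w$ and $|\ddot w|\lesssim w$.

The curve lies in a flat, totally geodesic torus with coordinates $\theta_i$. Its speed is $\sqrt w$, and its acceleration $(\dot\theta_i\cos2\theta_i)_i$ has norm at most $\sqrt w$. Put $a^2=(3\gamma w+d)/2$. At the true $t$, \eqref{eq:post} gives
\begin{equation}\label{eq:psi}
|\dot\psi+d-n\tilde\ell|\le(1+\eta)\sqrt{\gamma dw},\qquad
\ddot\psi\le2nw+(1+\eta)\big(\gamma w+\sqrt{\gamma dw}\big)\le(1+\eta+\delta_\lambda^2)a^2 .
\end{equation}

Change variables to $x=\int_0^ta$, which ranges over $\mathbb R$. Its density is $e^{-\varphi}$, with $\varphi=\psi+\log a$ up to a constant. The first two $t$-derivatives of $\log a$ are bounded, and $a^2\ge d/2$. With primes denoting $x$-derivatives, we obtain at the true point
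\[
\varphi''=\frac{\ddot\psi+O(1)}{a^2}-\frac{\dot a}{a^2}\varphi'\le1+\eta+\delta_\lambda^2+\frac Cd+\frac{C|\varphi'|}{\sqrt d}.
\]
For fixed data, $\varphi'$ and $\varphi''$ are bounded functions. So the density vanishes at infinity, and integration by parts shows that $(\varphi')^2$ and $\varphi''$ have the same conditional mean. It follows that
\begin{equation}\label{eq:curv}
\E(\varphi')^2=O(1),\qquad\E(\varphi''-1)_+\to0 .
\end{equation}

\medskip\noindent\textbf{Step 3: The loss.} By \eqref{eq:curv}, $\dot\psi=O_{\p}(a)$. Consistency gives $n\tilde\ell=o_{\p}(d)$. Put $v=\gamma w/d$. Dividing the first inequality in \eqref{eq:psi} by $d$ gives $1-o_{\p}(1)\le(1+o_{\p}(1))\sqrt v$. Hence $v\ge1-o_{\p}(1)$. Since $\tilde\ell\ge w=v\mu_\lambda$, this proves (a).

\medskip\noindent\textbf{Step 4: The length.} The loss is increasing in $x$, with slope
\[
\frac{2w}a=\nu_\lambda\,\frac{2v}{\sqrt{3v+1}} .
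\]
At the true point this is at least $(1-o_{\p}(1))\nu_\lambda$. The logarithm of the slope is $O(d^{-1/2})$-Lipschitz in $x$, so the same bound holds within distance $d^{1/4}$ of the true point.

The values of $x$ for which $\tilde\ell\in\CI$ form an interval, of length $y$ say. If it contains the true point, then $|\CI|\ge(1-o_{\p}(1))\nu_\lambda\min(y,d^{1/4})$. Fix $\eta_0\in(0,1)$, and let $\mathcal B$ be the event $\Phi_2(y)\le\Phi_2(|\CI|/\nu_\lambda)+\eta_0$. We have just shown that $\p(\tilde\ell\in\CI,\ \mathcal B^c)\to0$. The event $\mathcal B$ is determined by the conditioning variables. So Lemma~\ref{lem:oneD}, applied conditionally, and \eqref{eq:curv} give
\[
1-\alpha-o(1)\le\p(\tilde\ell\in\CI)\le\E\,\Phi_2(|\CI|/\nu_\lambda)+2\eta_0+o(1).
\]
Discard the prior mass outside $\cP(\lambda)$, apply Jensen's inequality, and let $\eta_0\to0$. We get $\Phi_2(\sup_{\cP(\lambda)}\E|\CI|/\nu_\lambda)\ge1-\alpha-o(1)$, which is (b).

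\medskip\noindent\textbf{Step 5: Necessity of $\delta_\lambda\to0$.} Suppose $\delta_\lambda$ is bounded below along a subsequence. By consistency there are positive $x_n\to0$ with $\sup_{\cP(\lambda)}\p(\tilde\ell>rx_n)\to0$. Choose $\lambda'$ with $\delta_{\lambda'}^2=\sqrt{x_n}$. Eventually $\cP(\lambda')\subset\cP(\lambda)$. Part (a) for $\lambda'$ gives $\sup_{\cP(\lambda')}\p(\tilde\ell\ge r\sqrt{x_n}/8)\to1$, a contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:oneD}}

Let $F_p$ be the distribution function of $p$. On $[0,1]$ define $I_p=p\circ F_p^{-1}$ and $I_0=\Phi'\circ\Phi^{-1}$. Both vanish at the endpoints. They satisfy $I_p''=-(\varphi''\circ F_p^{-1})/I_p$ and $I_0''=-1/I_0$.

On a component of $\{I_p>I_0\}$, the difference $I_p-I_0$ vanishes at both ends, and
\[
-(I_p-I_0)''\le(\varphi''\circ F_p^{-1}-1)_+/I_0 .
\]
The Green function of that component, with source at $u$, is at most $\min(u,1-u)$. By concavity this is at most $2I_0(u)$. Therefore $I_p\le I_0+2\eta_1$ everywhere.

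Let an interval have length $y$ and probability $q>\eta_0$. Since $I_0$ is concave and symmetric about $1/2$,
\[
y\ge\int_{(1-q)/2}^{(1+q)/2}\frac{du}{I_0(u)+2\eta_1}\ge\frac{\Phi_2^{-1}(q-\eta_0/2)}{1+2\eta_1/I_0(\eta_0/4)} .
\]
The second inequality comes from removing $\eta_0/4$ from each end of the range of integration. Concavity gives $\Phi_2((1+x)y)\le\Phi_2(y)+x$ for $x\ge0$. So $\eta_1=\eta_0I_0(\eta_0/4)/4$ suffices.\qed

\end{document}
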